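# Optimal coherence for operator algebraic tricategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrer proved that every C\*- or W\*-tricategory is equivalent to an operator Gray-category. We show that the Gray-category can be chosen so that all interchangers are identities on a part of it that is still equivalent to the original tricategory. Thus everything can be made strict except the identity 1-cells. The proof also applies to ordinary tricategories, and gives Simpson's weak-unit conjecture for algebraic tricategories, including an equivalence of homotopy categories. We then determine exactly which associativity, unit and interchange laws can be made strict simultaneously.

## 1. Introduction

We work in three settings at once: plain tricategories, C\*-tricategories and W\*-tricategories. Every construction stays in the given setting. In the plain setting, "unitary" means "invertible". We write $\otimes$, $\circ$ and $\cdot$ for composition along objects, 1-cells and 2-cells respectively.

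### Previously known results

* Every plain tricategory is equivalent to a Gray-category (Gordon–Power–Street [GPS], Gurski [Gur]). Guthmann [Gut] realised the equivalence by a span of strict functors, and Ferrer [F2] compared the homotopy categories.
* Every C\*- or W\*-tricategory $T$ admits an equivalence $T\to G$ to a C\*- or W\*-Gray-category (Ferrer [F1, Theorem 1]). To my knowledge this is the strongest coherence theorem in the operator setting. It gives no control over the interchangers of $G$.
* Simpson [Si] conjectured that associativity and interchange can be made strict if units remain weak; see also Kock [K1]. Joyal and Kock [JK] proved a special case in dimension 3: every braided monoidal category arises as $\mathrm{End}(I)$ for a weak unit $I$ in an otherwise strict monoidal 2-category. This covers simply connected homotopy 3-types.
* Cheng and Corner [CC] showed that every braided monoidal category also arises from a tricategory with one object and one 1-cell in which only $\circ$ is weak.
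* Henry [He] and Chanavat–Hadzihasanovic [CH] strictify composition of *round* diagrams in all dimensions. The composite of two 2-cells along an object is not round, so this does not give the interchange law (X) below.

### New results

Consider seven laws that a tricategory may satisfy.

* $(V_a),(V_l),(V_r)$: the associators, left unitors, or right unitors of the hom-bicategories are identities.
* $(X)$: the composition pseudofunctors $\otimes$ and the unit pseudofunctors $I_x$ are strict. In particular, interchange is strict.
* $(H_a)$: $\otimes(\otimes\times1)=\otimes(1\times\otimes)$, and the associator adjoint equivalence $\mathbf a$ and the pentagonator $\pi$ are identities.
* $(H_l),(H_r)$: the pseudofunctor $I\otimes-$, respectively $-\otimes I$, is the identity, and so is the unitor adjoint equivalence $\mathbf l$, respectively $\mathbf r$.

Gray-categories satisfy all the laws except possibly $(X)$. A **weak-unit tricategory** is one satisfying all the laws except possibly $(H_l)$ and $(H_r)$.

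**Theorem A.** *For every plain, C\*- or W\*-tricategory $T$ there are a Gray-category $H$, a weak-unit tricategory $S$, and equivalences $T\to H$ and $T\to S$, with the following properties.*

1. *$S$ and $H$ have the same objects. Each $S(x,y)$ is a sub-2-category of $H(x,y)$, and the inclusion is a biequivalence.*
2. *The composition of $S$ is the restriction of that of $H$. In particular, the interchanger in $H$ of any two composable 2-cells of $S$ is an identity.*

The existence of $H$ alone is Ferrer's theorem. Since Gray-groupoids model all homotopy 3-types [La], Theorem A also removes the simple connectivity hypothesis from the result of Joyal and Kock.

**Theorem B.** *Let $L$ be any set of the seven laws. In each of the three settings, every tricategory is equivalent to one satisfying $L$ if and only if $L$ is disjoint from at least one of*
$$\{X\},\qquad\{H_l,H_r\},\qquad\{V_a,V_l,V_r\}.$$
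*One W\*-tricategory is a counterexample for all other $L$.*

So there are exactly three maximal coherence theorems for these laws. The first is that of [GPS, F1]. The other two extend [JK] and [CC] from braided monoidal categories to all tricategories, and to the operator settings.

Let $\mathbf{Tri}$ be the category of small tricategories and strict functors in any one setting. Let $\mathbf{Gray}$ and $\mathbf{WU}$ be the full subcategories of Gray-categories and weak-unit tricategories.

**Theorem C.** *Let $\mathcal V$ be $\mathbf{Gray}$ or $\mathbf{WU}$. There are functors $Q:\mathbf{Tri}\to\mathbf{Tri}$ and $R:\mathbf{Tri}\to\mathcal V$, and natural strict equivalences*
$$T\leftarrow QT\to RT,$$
*such that every strict functor from $QT$ to a member of $\mathcal V$ factors uniquely through $RT$. After inverting the strict equivalences, the inclusions $\mathbf{WU}\to\mathbf{Tri}\leftarrow\mathbf{Gray}$ become equivalences of categories.*

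Section 7 deduces a Gelfand–Naimark theorem with strictly natural transformations. Our reference model throughout is algebraic tricategories. We make no claim about Tamsamani's model or about higher dimensions.

## 2. Conventions and two lemmas

Tricategories are those of [Gur, Definition 4.1], and are small relative to some universe. We sort the definition into four parts.

1. The **skeleton** consists of the cells of dimension at most 2, the operations $\otimes,\circ,1_f,I_x$ on them, and the constraint 2-cells. These are the components of $\mathbf a,\mathbf l,\mathbf r$ and of their adjoints $\mathbf a^\bullet,\mathbf l^\bullet,\mathbf r^\bullet$, and the cells $i_x:I_x\Rightarrow I_x$ belonging to the unit pseudofunctors. A skeleton is subject to no equations except those prescribing sources and targets.
2. For parallel 1-cells $f,g$ there is a category $T(f,g)$ of 2-cells and 3-cells. The operations $\circ$ and $\otimes$ are functors on these categories.
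3. There are invertible **constraint 3-cells**. They comprise the constraints of the hom-bicategories and of $\otimes$ and $I_x$, the naturality cells, units and counits of the three adjoint equivalences, and the components of $\pi,\mu,\lambda,\rho$. Those indexed by 2-cells are natural in those 2-cells.
4. All axioms are equations between parallel 3-cells.

In a **C\*-tricategory**, each $T(f,g)$ is a C\*-category, $\circ$ and $\otimes$ are bilinear and $\dagger$-preserving on 3-cells, and all constraint 3-cells are unitary. In a **W\*-tricategory**, each $T(f,g)$ is moreover a W\*-category, and $\circ$ and $\otimes$ are separately normal. By the universal properties of the maximal tensor products, these are the definitions of [F1].

A **functor** is a trihomomorphism. In the operator settings it must be linear and $\dagger$-preserving on 3-cells, have unitary constraint 3-cells, and be normal in the W\* case. An **equivalence** is a functor that is a triequivalence. A **strict functor** is a map of cells preserving all the structure above.

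A **cover** is a strict functor that is bijective on objects, surjective on 1-cells, surjective on the 2-cells between any two given parallel 1-cells of its domain, and bijective on the 3-cells between any two given parallel 2-cells. Covers are equivalences.

**Lemma 1.**

*(a) Let $\varepsilon$ be a map from a skeleton $P$ to the skeleton of a tricategory $G$, preserving all operations. For parallel 2-cells $b,c$ of $P$, define the 3-cells $b\Rrightarrow c$ to be the 3-cells $\varepsilon b\Rrightarrow\varepsilon c$. Then $P$ becomes a tricategory and $\varepsilon$ a strict functor.*

*(b) If $T\to G$ is an equivalence and $G\leftarrow P\to S$ are covers, then there is an equivalence $T\to S$.*

*Proof.* (a) Take the operations on 3-cells, the constraint 3-cells and the operator structure from $G$. Each axiom for $P$ is an instance of the same axiom for $G$.

(b) The data of a functor are cells whose boundaries are built from its lower-dimensional data. Lift the data of $T\to G$ to $P$ in order of dimension. The lifts of 3-cells are unique. The axioms hold because they are equations between parallel 3-cells. The operator conditions hold because $P\to G$ identifies the spaces of 3-cells.

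The lift $T\to P$ is an equivalence, since $P\to G$ and the composite $T\to G$ are. Now apply the strict functor $P\to S$ to all its data. ∎

A **clique system** $K$ in $P$ is a class of unitary 3-cells that contains the identities, is closed under inverses and under $\cdot,\circ,\otimes$, and is *thin*: it has at most one member $b\Rrightarrow c$ for any $b,c$. The use of cliques follows [JK], and quotients by coherence cells are also used in [Gut].

**Lemma 2.** *For every clique system $K$ there is a cover $P\to P/K$ sending the members of $K$ to identities. Every strict functor sending $K$ to identities factors uniquely through it.*

*Proof.* Keep the objects and 1-cells. Identify 2-cells joined by $K$, and identify a 3-cell $\sigma$ with $k\cdot\sigma\cdot k'$ for $k,k'\in K$. By thinness, each 3-cell $[b]\Rrightarrow[c]$ has exactly one representative $b\Rrightarrow c$. Define $\cdot$ by inserting the unique connecting member of $K$.

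The functors $\circ$ and $\otimes$ descend because they preserve $K$. Take the classes of the constraint cells as the new constraints. For a constraint indexed by 2-cells, naturality with respect to $K$ shows that its class depends only on the classes of its indices. Every instance of an axiom lifts to $P$, and therefore holds.

Changing representatives multiplies a space of 3-cells on both sides by unitaries. So the linear structure, involution, norm and weak\* topology descend. On representatives all operations are those of $P$, which gives the operator axioms. The factorisation property is immediate. ∎

Finally we fix notation for a Gray-category. Its homs are strict 2-categories. Whiskering by 1-cells, written by juxtaposition, is strictly 2-functorial, associative and unital. For $b:f\Rightarrow f'$ and $c:g\Rightarrow g'$ we have $b\otimes c=f'c\circ bg$, and likewise for 3-cells. The unitary interchangers
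$$\Sigma_{b,c}:bg'\circ fc\Rrightarrow f'c\circ bg$$
satisfy:

* (G1) $\Sigma_{b,c}$ is natural in $b$ and $c$, and is an identity if $b$ or $c$ is.
* (G2) $\Sigma_{b'\circ b,c}=(\Sigma_{b',c}\circ1)\cdot(1\circ\Sigma_{b,c})$ and $\Sigma_{b,c'\circ c}=(1\circ\Sigma_{b,c})\cdot(\Sigma_{b,c'}\circ1)$.
* (G3) $\Sigma_{hb,c}=h\Sigma_{b,c}$, $\ \Sigma_{bh,c}=\Sigma_{b,hc}$ and $\Sigma_{b,ch}=\Sigma_{b,c}h$.

As a tricategory, its only nontrivial constraint is the compositor
$$\chi=1\circ\Sigma_{b',c}\circ1:\ (b'\otimes c')\circ(b\otimes c)\Rrightarrow(b'\circ b)\otimes(c'\circ c).$$

## 3. Proof of Theorem A

By [GPS, Gur] in the plain setting and [F1] in the operator settings, choose an equivalence $T\to G$ with $G$ a Gray-category.

### Words

A **path** is a finite composable string of 1-cells of $G$. There is an empty path at each object $x$, which is different from the path $(1_x)$ of length one. Let $\varepsilon p$ denote the composite of the path $p$.

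A **box** $\beta:p\Rightarrow p'$ consists of parallel paths $p,p'$ and a 2-cell $\varepsilon\beta:\varepsilon p\Rightarrow\varepsilon p'$. It is **positive** if $p$ and $p'$ are both nonempty.

A **layer** is a composable triple $(u,\beta,v)$ with $u,v$ paths, written $u\beta v:upv\Rightarrow up'v$. Its **offset** is the length of $u$. A **word** is a finite, possibly empty, $\circ$-composable sequence of layers.

Paths and words form a skeleton $P^+$ as follows. Paths compose by concatenation, and the units are the empty paths. Words compose under $\circ$ by concatenation and are whiskered layer by layer. For $w:p\Rightarrow p'$ and $z:q\Rightarrow q'$, put $w\otimes z=p'z\circ wq$. All constraint 2-cells are empty words.

Evaluation $\varepsilon$ in $G$ preserves these operations, so Lemma 1(a) makes $P^+$ a tricategory. It is a Gray-category: the required equations of words hold by construction, and those of 3-cells hold in $G$. Paths of length one and words with one box show that $P^+\to G$ is a cover.

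### Exchanges

Let $\beta:p\Rightarrow p'$ and $\gamma:q\Rightarrow q'$ be positive boxes. An **exchange** is a replacement
$$(u\beta mq'v)\circ(upm\gamma v)\ \longrightarrow\ (up'm\gamma v)\circ(u\beta mqv)\tag{1}$$
of two consecutive layers in a word, where $u,m,v$ are paths. Its **value** is the unitary 3-cell $1\circ u\Sigma_{\beta m,\gamma}v\circ1$ of $P^+$. A zigzag of exchanges has a value obtained by composing these 3-cells and their inverses.

The next lemma is a combinatorial counterpart of [JK, Proposition 2.4]. Treating interchangers as rewriting rules follows Forest and Mimram [FM].

**Lemma 3.** *Any two zigzags of exchanges from $w$ to $w'$ have the same value.*

*Proof.* List the offsets of a word in the order in which its layers are applied. The exchange (1) leaves all earlier entries unchanged, and replaces the entry $|u|+|p|+|m|$ by $|u|$. Since $|p|\ge1$, the list decreases lexicographically. Its length is unchanged, so there is no infinite sequence of exchanges.

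Next we show that any two distinct exchanges $w\to w_1$ and $w\to w_2$ can be continued by exchanges to a common word, with equal total values. A given pair of consecutive layers admits at most one exchange, since it determines $u,m,v,\beta,\gamma$. If the two exchanges involve disjoint pairs of layers, they commute by functoriality of $\circ$.

Otherwise they involve three consecutive layers. By (1), the three boxes are positive and lie side by side, say $\beta,\gamma,\delta$ from left to right, and they are applied in the order $\delta,\gamma,\beta$. Recording only the order of application, we have two sequences of exchanges:
$$\delta\gamma\beta\to\gamma\delta\beta\to\gamma\beta\delta\to\beta\gamma\delta,
\qquad
\delta\gamma\beta\to\delta\beta\gamma\to\beta\delta\gamma\to\beta\gamma\delta.$$
Use (G3) to absorb the surrounding and intervening paths into the three boxes. This gives 2-cells $b:f\Rightarrow f'$, $c:g\Rightarrow g'$ and $d:h\Rightarrow h'$. By (G2) and (G3), the values of the two sequences on these three layers are
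$$\Sigma_{b,\,g'd\circ ch}\cdot(1\circ f\Sigma_{c,d})
\qquad\text{and}\qquad
(f'\Sigma_{c,d}\circ1)\cdot\Sigma_{b,\,ch'\circ gd}.$$
They are equal by naturality of $\Sigma_{b,-}$ with respect to $\Sigma_{c,d}$.

We now claim that all maximal sequences of exchanges from $w$ have the same endpoint and the same value $\nu_w$. Use well-founded induction. Given two such sequences, starting with $w\to w_1$ and $w\to w_2$, continue these first steps to a common word as above, and then continue maximally. The induction hypothesis for $w_1$ and $w_2$ identifies the endpoints and values of the given sequences with those of the two new ones, which agree.

It follows that an exchange $w\to w'$ has value $\nu_{w'}^{-1}\cdot\nu_w$. Hence so does every zigzag from $w$ to $w'$. ∎

Let $K$ be the class of values of zigzags. It is thin by Lemma 3. It contains the identities and is closed under inverses, $\cdot$, $\circ$ and whiskering, and therefore under $\otimes$. So $K$ is a clique system. Put
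$$H=P^+/K.$$
This is a Gray-category, since constraints that are identities in $P^+$ remain so in the quotient.

### The strict part

Let $P\subset P^+$ have the same objects, the nonempty paths, and those words between nonempty paths in which all boxes are positive. It is closed under $\circ$ and $\otimes$. Give it the new units
$$I_x=(1_x).$$
Let $i_x$ and the components of $\mathbf a,\mathbf a^\bullet$ be empty words. For a nonempty path $p:x\to y$, let
$$\mathbf l_p:(1_y)p\Rightarrow p,\qquad \mathbf r_p:p(1_x)\Rightarrow p,$$
and the oppositely directed $\mathbf l^\bullet_p,\mathbf r^\bullet_p$, be single boxes labelled by $1_{\varepsilon p}$. These boxes are positive.

Evaluation again preserves all skeleton operations, so Lemma 1(a) makes $P$ a tricategory. The functor $P\to G$ is a cover, because every box between nonempty paths is positive.

Exchanges do not change which boxes occur in a word. Hence $K$ restricts to a clique system in $P$, and
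$$S=P/K$$
has $S(x,y)\subset H(x,y)$, with the same compositions. The inclusion $P(x,y)\to P^+(x,y)$ commutes with the biequivalences to $G(x,y)$, so it is a biequivalence. Therefore $S(x,y)\to H(x,y)$ is one too.

The laws $(V_a),(V_l),(V_r),(H_a)$ already hold in $P$. Its unit pseudofunctors are strict, and its $\otimes$ strictly preserves identity 2-cells. For 2-cells $w,z$ of $P$, (G1)–(G3) express $\Sigma_{w,z}$ as a composite of values of exchanges. So every compositor $\chi$ of $P$ lies in $K$, and $S$ satisfies $(X)$. Thus $S$ is a weak-unit tricategory.

Apply Lemma 1(b) to $G\leftarrow P^+\to H$ and $G\leftarrow P\to S$. This gives the equivalences $T\to H$ and $T\to S$. ∎

## 4. Making only vertical composition weak

**Proposition 4.** *Every tricategory is equivalent to one satisfying $(X),(H_a),(H_l),(H_r)$, in which $\mu,\lambda,\rho$ are also identities.*

*Proof.* Again let $T\to G$ be an equivalence to a Gray-category. We record the time at which each 2-cell is applied. The idea of stacking and rescaling comes from [CC].

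A **timed cell** $t:f\Rightarrow g$ consists of times $0<\tau_1<\dots<\tau_n<1$ and composable 2-cells $b_1,\dots,b_n$ leading from $f$ to $g$, where $n\ge0$. We identify timed cells that differ by inserting identity 2-cells at unused times. Put $\bar t=b_n\circ\dots\circ b_1$.

Define $t'\circ t$ by moving the times of $t$ by $\tau\mapsto\tau/2$ and those of $t'$ by $\tau\mapsto(1+\tau)/2$. To define $t\otimes s$, insert identities so that $t=(b_j)$ and $s=(c_j)$ have the same times, and take $(b_j\otimes c_j)$. This operation is associative and unital, and
$$(t'\otimes s')\circ(t\otimes s)=(t'\circ t)\otimes(s'\circ s).\tag{2}$$

Let $\kappa_{t,s}:\overline{t\otimes s}\Rrightarrow\bar t\otimes\bar s$ be the iterated compositor of $\otimes$. It is unitary. It is unaffected by inserted identities, because $\otimes$ strictly preserves identities. We have
$$\kappa_{t'\circ t,\,s'\circ s}=\chi\cdot(\kappa_{t',s'}\circ\kappa_{t,s}),\tag{3}$$
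$$(\kappa_{t,s}\otimes1)\cdot\kappa_{t\otimes s,u}=(1\otimes\kappa_{s,u})\cdot\kappa_{t,s\otimes u}.\tag{4}$$
Equation (3) is associativity of compositors. The two sides of (4) are the iterated compositors of the equal pseudofunctors $\otimes(\otimes\times1)$ and $\otimes(1\times\otimes)$. Similarly, $\kappa_{t,s}=1$ if $t$ or $s$ is the empty timed cell on a unit 1-cell.

Define a skeleton $P$ with the objects and 1-cells of $G$. Its 2-cells are triples $(t,b,k)$ with $k:\bar t\Rrightarrow b$ unitary. Define $\circ$ componentwise, and put
$$(t,b,k)\otimes(s,c,k')=\big(t\otimes s,\ b\otimes c,\ (k\otimes k')\cdot\kappa_{t,s}\big).$$
All identity and constraint 2-cells are $(\varnothing,1,1)$. Lemma 1(a), applied to the projection $(t,b,k)\mapsto b$, gives a cover $P\to G$.

By (4) and the unit property of $\kappa$, the operation $\otimes$ is strictly associative and unital on 2-cells of $P$. The corresponding equations for 3-cells and compositors hold in $G$. The naturality cells of $\mathbf a,\mathbf l,\mathbf r$ and their adjoints are those of identity transformations, since both map to identities in $G$. Composites of identity 2-cells of $P$ are identities. So the units and counits, and $\pi,\mu,\lambda,\rho$, are identities, and each $I_x$ is strict. Thus $P$ has all the required properties except that $\chi$ need not be an identity.

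Let $K$ consist of the 3-cells
$$k'\cdot k^{-1}:(t,b,k)\Rrightarrow(t,b',k').$$
It is a thin groupoid of unitaries. It is closed under $\circ$, and also under $\otimes$ because the factors $\kappa$ cancel. By (2), the source and target of a compositor of $P$ have the same timed cell. By (3) and naturality of $\chi$, the compositor is the member of $K$ joining them. Hence $P/K$ also satisfies $(X)$, and Lemma 1(b) finishes the proof. ∎

## 5. The obstruction, and proof of Theorem B

Let $E$ be the W\*-Gray-category of super lines. It has one object and one 1-cell, and its 2-cells form the group $\mathbb Z/2$. The space of 3-cells $m\Rrightarrow n$ is $\mathbb C$ if $m=n$ and $0$ otherwise. All compositions of 3-cells are multiplication, $\dagger$ is complex conjugation, and $\Sigma_{m,n}=(-1)^{mn}$.

The following is a one-sided variant of the Eckmann–Hilton argument. Kock [K2] gave a related obstruction when both compositions are strictly associative.

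**Proposition 5.** *Suppose $S$ satisfies $(X)$, at least one of $(H_l),(H_r)$, and at least one of $(V_a),(V_l),(V_r)$. Then $S$ is not equivalent to $E$, even as a plain tricategory.*

*Proof.* Triequivalence of plain tricategories is an equivalence relation [GPS], so it suffices to rule out a triequivalence $F:S\to E$. Suppose one exists. Choose an object of $S$ and let $I$ be its unit. Then $I\otimes I=I$.

Let $M$ be the set of 2-cells $I\Rightarrow I$, and put $e=1_I$. The set $M$ is closed under $\circ$ and $\otimes$. By $(X)$,
$$e\circ e=e\otimes e=e,\qquad (u\otimes u')\circ(v\otimes v')=(u\circ v)\otimes(u'\circ v').$$

Write $|u|=Fu\in\mathbb Z/2$. The local compositor $Fu\circ Fv\Rrightarrow F(u\circ v)$ is a nonzero scalar $\varphi(u,v)$. The pseudonatural equivalence $F(-)\otimes F(-)\Rightarrow F(-\otimes-)$ has some component $k$ at $(I,I)$. Its naturality cells
$$k\circ(Fu\otimes Fu')\Rrightarrow F(u\otimes u')\circ k$$
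are nonzero scalars $\theta(u,u')$. Isomorphic 2-cells of $E$ are equal, so the parity $|u|$ is additive under both operations. Since $F$ is locally a biequivalence, $M$ has an odd element.

The composition axiom for this pseudonatural equivalence reads
$$s\,\theta(u\circ v,u'\circ v')\,\varphi(u,v)\,\varphi(u',v')
=\varphi(u\otimes u',v\otimes v')\,\theta(u,u')\,\theta(v,v').\tag{5}$$
Here $s=(-1)^{|u||v'|}$ is the compositor of $E$. The compositor of $S$ contributes nothing, by $(X)$.

If $(V_a)$ holds, replace $M$ by $\{e\circ u\circ e:u\in M\}$. This subset is closed under both operations, contains an odd element, and has $e$ as a two-sided unit for $\circ$. So in every case we may assume that $e$ is a unit on at least one side for each operation.

Reversing either operation, together with the arguments of $\varphi$ or $\theta$ respectively, preserves the form of (5). It only switches the sign between $(-1)^{|u||v'|}$ and $(-1)^{|v||u'|}$. Allowing either sign, we may therefore assume
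$$e\otimes u=u=u\circ e\qquad(u\in M).$$

Choose an odd $b\in M$, and put $a=e\circ b$, $d=b\otimes e$ and $c=a\otimes e$. These are all odd, and interchange gives $c=e\circ d$.

Equation (5) at $(u,v,u',v')=(e,e,e,e)$ gives $\varphi(e,e)=\theta(e,e)$. At $(a,e,e,e)$, $(e,e,e,d)$ and $(e,b,e,e)$ it then gives
$$\varphi(a,e)=\varphi(c,e),\qquad\theta(e,c)=\theta(e,d),\qquad
\theta(a,e)\varphi(e,b)=\varphi(e,d)\theta(b,e).\tag{6}$$
At $(e,b,c,e)$ and $(a,e,e,d)$ it gives
$$s_1\,\theta(a,c)\varphi(e,b)\varphi(c,e)=\varphi(c,d)\theta(e,c)\theta(b,e),$$
$$s_2\,\theta(a,c)\varphi(a,e)\varphi(e,d)=\varphi(c,d)\theta(a,e)\theta(e,d),$$
where $\{s_1,s_2\}=\{1,-1\}$ for either choice of sign. Dividing these two equations and using (6) gives $s_1=s_2$, a contradiction. ∎

*Proof of Theorem B.* If $L$ is disjoint from $\{X\}$ or from $\{H_l,H_r\}$, apply Theorem A. If it is disjoint from $\{V_a,V_l,V_r\}$, apply Proposition 4. Otherwise Proposition 5 shows that $E$ is a counterexample in all three settings. ∎

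## 6. Proof of Theorem C

We use two known results.

* **Guthmann's span** [Gut]. For every plain tricategory $T$ there are strict triequivalences $T\leftarrow\widehat T\to T^{\mathrm{st}}$ with $T^{\mathrm{st}}$ a Gray-category. Here $\widehat T$ is his tricategory of formal composites, and the evaluation $\widehat T\to T$ is a cover.
* **Mac Lane's coherence theorem** [ML], in its many-object form. Given a natural associativity isomorphism satisfying the pentagon, any two formal composites of its instances and their inverses between the same bracketed words are equal. The same holds with natural unit isomorphisms satisfying the triangle.

Membership in $\mathcal V$ means that certain constraint cells are identities. We first force this for 3-cells, and then for 2-cells.

**Step 1: a free cover.** Let $QT$ have the objects of $T$. Its 1-cells are formal bracketed $\otimes$-terms in the 1-cells of $T$ and symbols $I_x$, with evaluation $\varepsilon$. Its 2-cells are freely generated under the skeleton operations by one generator $s\Rightarrow t$ for each pair of parallel terms $s,t$ and each 2-cell $\varepsilon s\Rightarrow\varepsilon t$.

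Lemma 1(a) gives a cover $QT\to T$, natural in strict functors. Any strict functor out of $QT$ lifts strictly along any cover: choose lifts of the generators, after which the lift on 3-cells is forced.

Call a plain strict functor from $QT$ to a plain member of $\mathcal V$ a **test functor**. There is a test functor $J$ that is injective on parallel 3-cells. For $\mathbf{Gray}$, lift $QT\to T$ to $\widehat T$ and compose with $\widehat T\to T^{\mathrm{st}}$. For $\mathbf{WU}$, take the covers $T^{\mathrm{st}}\leftarrow P\to S$ of Section 3, lift further to $P$, and compose with $P\to S$.

**Step 2: the 3-cell constraints.** Let $K$ consist of the unitary 3-cells of $QT$ that every test functor sends to identities. It is thin because of $J$, so it is a clique system. Put $Y=QT/K$. Test functors factor through $Y$, and:

$(*)$ *A unitary 3-cell of $Y$ that every test functor sends to an identity is itself an identity.*

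In particular, the homs of $Y$ are strict 2-categories, each $I_x$ is strict, and $\otimes$ strictly preserves identity 2-cells.

**Step 3: the 2-cell constraints.** Let $N$ be the class of 2-cells of $Y$ generated under $\circ$ and $\otimes$ by the identities and the components of $\mathbf a,\mathbf a^\bullet$. If $\mathcal V=\mathbf{Gray}$, include also the components of $\mathbf l,\mathbf l^\bullet,\mathbf r,\mathbf r^\bullet$. Test functors send $N$ to identities. Applying $(*)$ to the relevant constraint 3-cells gives the following facts.

1. For $n,m\in N$ and arbitrary composable $b,c$, we have $(n\otimes m)\circ(b\otimes c)=(n\circ b)\otimes(m\circ c)$, and likewise with $n,m$ on the right.
2. All of $\mathbf a,\mathbf l,\mathbf r$ and their adjoints are strictly natural with respect to $N$.
3. $\mathbf a^\bullet$ is strictly inverse to $\mathbf a$, and the pentagon commutes. In the Gray case, $\mathbf l^\bullet,\mathbf r^\bullet$ are strictly inverse to $\mathbf l,\mathbf r$, and the triangle commutes.

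The 1-cells of $Y$ are formal terms. So Mac Lane's theorem shows that $N$ is a groupoid with at most one arrow between any two 1-cells. In the weak-unit case we apply it with the symbols $I_x$ treated as ordinary letters.

Define $RT$ by identifying 1-cells joined by $N$, and identifying
$$b\sim n\circ b\circ m,\qquad \sigma\sim1_n\circ\sigma\circ1_m\qquad(n,m\in N).$$
For any representatives $s,t$, the map $Y(s,t)\to RT([s],[t])$ is bijective on 2-cells and 3-cells. Transport the category structure and the operator structure along it. The result is independent of $s,t$, because whiskering by a strictly invertible 2-cell is an isomorphism of these structures.

Define $\circ$ by inserting the unique connecting member of $N$. By facts 1 and 2, the operation $\otimes$ on 2-cells and the constraint 2-cells descend to $RT$.

Test functors are constant on the equivalence classes, and $J$ remains injective on parallel 3-cells of $RT$. Hence $\otimes$ on 3-cells and the constraint 3-cells also descend: different choices of representatives give parallel 3-cells with the same image under $J$.

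Every instance of an axiom lifts to $Y$ once representatives of its 1-cells are chosen. So $RT$ is a tricategory in the given setting, and $QT\to RT$ is a cover. The constraint 3-cells that must be identities in $\mathcal V$ are identities by $(*)$. The constraint 2-cells that must be identities are represented by members of $N$, so they are identities too. Thus $RT\in\mathcal V$.

**Step 4: the universal property.** A strict functor from $QT$ to a member of $\mathcal V$ is in particular a test functor. It therefore factors uniquely through $RT$. The factorisation respects the operator structure, since $QT\to RT$ identifies the spaces of 3-cells. This makes $R$ a functor and $QT\to RT$ natural.

By two-out-of-three, $Q$ and $R$ preserve equivalences. The natural span $T\leftarrow QT\to RT$ becomes a natural isomorphism in the localisation of $\mathbf{Tri}$. For $T\in\mathcal V$, the cover $QT\to T$ factors through a natural equivalence $RT\to T$ lying in $\mathcal V$. Hence $R$ and the inclusion induce mutually inverse equivalences of the localisations. ∎

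This proof used Section 3 only for plain Gray-categories. With Lemma 1(b), it therefore also supplies the operator equivalences $T\to G$ used in Sections 3 and 4, independently of the operator Gray tensor products of [F1].

## 7. A strict Gelfand–Naimark theorem

Call a C\*-2-category **concrete** if it is a norm-closed $\dagger$-sub-2-category of the 2-category $2\mathsf{Hilb}$ of W\*-categories of Hilbert spaces. Every small strict C\*-2-category is isomorphic to a concrete one [F1, Gelfand–Naimark for C\*-2-categories].

Ferrer's second main theorem represents 2-cells by pseudonatural transformations between concrete 2-categories. Theorem A allows strictly natural ones, at the price of not preserving identity 1-cells.

Let $\mathbf C$ be the strict 3-category of concrete C\*-2-categories, strict $\dagger$-2-functors, strictly 2-natural transformations and uniformly bounded modifications.

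**Corollary D.** *Every small C\*-tricategory is equivalent to a weak-unit tricategory $S$ admitting a map $S\to\mathbf C$ with the following properties. It is injective on each hom-2-category. It is linear, $\dagger$-preserving and isometric on 3-cells. It strictly preserves all three compositions and all identity 2-cells and 3-cells.*

*Proof.* Take $S$ from Theorem A. For each object $y$, form the strict C\*-2-category
$$C_y=\{*\}\sqcup\coprod_xS(x,y),$$
where $*$ has only an identity 1-morphism, whose endomorphism algebra is $\mathbb C$. A cell $z$ of $S(y,y')$ acts by $z\otimes-$ on each $S(x,y)$, and takes the value $z$ at $*$.

By $(X)$, the 1-cells act as strict $\dagger$-2-functors. Also by $(X)$,
$$(b\otimes1)\circ(1\otimes c)=b\otimes c=(1\otimes c)\circ(b\otimes1),$$
and likewise for 3-cells. So 2-cells act as strictly 2-natural transformations and 3-cells as modifications. By $(X)$ and $(H_a)$, the action preserves the compositions and the stated identities.

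The maps $\sigma\mapsto\sigma\otimes1$ are $\dagger$-functors and hence contractive. Evaluation at $*$ then shows that the action is injective on each hom-2-category and isometric on 3-cells. Finally, replace each $C_y$ by an isomorphic concrete C\*-2-category. ∎
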